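# Steady hyperviscous turbulence thermalizes: height and width of the bottleneck in the EDQNM closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that every forced steady state of the hyperviscous EDQNM equation approaches Galerkin-truncated equipartition as the dissipativity $\alpha$ tends to infinity, provided $\alpha\gg k_G^2$. Here $k_G$ is the Galerkin wavenumber in units of the forcing wavenumber. The compensated bottleneck has height $(\alpha/I)^{2/3}$ to leading order, with $I$ an explicit integral, and the profile of its dissipative edge is found. For $k_G^2\ll\alpha\le k_G^4$ the thermalized range spans a wavenumber ratio of exact order $\alpha^{1/4}/\log\alpha$. In this regime the scaling conjecture of Frisch et al. is thus established and its logarithm determined.

---

A basin fed by a steady stream and drained through a narrowing outlet fills until the outflow again matches the inflow. The fuller it gets, the less the stream disturbs it. Hyperviscous turbulence is believed to behave this way in Fourier space. Ideal flow restricted to finitely many modes has an equilibrium spectrum $\propto k^2$ [1], and simulations show it being reached [2]. Frisch et al. [3] observed that the damping rate $\gamma_k=\mu(k/k_G)^{2\alpha}$ acts, as $\alpha\to\infty$, like a Galerkin truncation at $k_G$. They interpreted the bottleneck as an incomplete approach to equilibrium.

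Their convergence statement concerns finite times. It cannot describe a forced steady state, because the forced truncated equations have none. For steady states their evidence was a numerical solution of the eddy-damped quasi-normal Markovian (EDQNM) closure [4]. They added a scaling prediction: the thermalized range widens as $\alpha^{1/4}$, up to logarithms.

Later computations support this picture for other damping laws [5], for the Burgers equation [6], and for decaying Navier–Stokes flow up to $\alpha=100$ [7]. Reference [7] attributes thermalization to the dwindling share of triads that feed the dissipative shell. Eddy-viscosity estimates for truncated flow are given in Refs. [2,8], and explicit thermalized cascades in a differential model in Ref. [9]. We know of no proof of steady thermalization for the closure of Ref. [3], and of no formula for its temperature. Both are obtained here.

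As in Ref. [3], the forcing acts at the lowest wavenumbers. We restrict all wavenumbers to $[1,\infty)$. The steady equation is

$$2\gamma_kE(k)=\mathcal T(k)+F(k),\qquad \mathcal T(k)=\iint\theta\, b\,\frac{k}{pq}E(q)\,[k^2E(p)-p^2E(k)]\,dp\,dq, \tag{1}$$

$$\theta=\frac1{\mu_k+\mu_p+\mu_q},\qquad \mu_k=\gamma_k+\lambda S(k)^{1/2},\qquad S(k)=\int_1^kp^2E(p)\,dp .$$

The integral runs over triangles with sides $k,p,q$. The cosines of the opposite angles are $x,y,z$, and $b=b(k,p,q)=(p/k)(xy+z^3)$. Put $a=[b(k,p,q)+b(k,q,p)]/2$.

The constants $\mu,\lambda>0$ are fixed. So is the continuous forcing $F\ge0$, which is supported in $[1,2]$ and has $\int F=\varepsilon>0$. A *steady state* is a continuous solution $E\ge0$ with $\int\gamma E<\infty$. We study the limit

$$\alpha\to\infty,\qquad k_G\ge100,\qquad k_G^2/\alpha\to0, \tag{2}$$

which includes the case of fixed $k_G$. With $\rho=1/k_G$ and $m(p)=\lambda[(p^5-\rho^5)/5]^{1/2}$, define

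$$H(s)=\iint_{\substack{\rho\le p,q\le1\\ p+q\ge1}}\frac{pq\,a(1,p,q)\,dp\,dq}{s+m(1)+m(p)+m(q)},\qquad I=\int_0^\infty\frac{H(s)\,ds}{H(s)+2s}.$$

**Theorem A.** *Steady states exist for all $\alpha\ge2$. In the limit (2), for each $\delta>0$, every steady state satisfies*

$$E(k)=Tk^2\left[\frac{H(s)}{H(s)+2s}+o(1)\right],\qquad T=\Big(\frac{\alpha\varepsilon}{I}\Big)^{2/3}k_G^{-11/3},\qquad s=\frac{\gamma_k}{T^{1/2}k_G^{5/2}}, \tag{3}$$

*uniformly in $k\ge\max(3,\delta k_G)$.*

Since $s\to0$ for $k\le k_G$, this is equipartition up to the Galerkin wavenumber. The compensated spectrum $\varepsilon^{-2/3}k^{5/3}E$ reaches the height $(\alpha/I)^{2/3}(1+o(1))$ there.

Next let $\nu=(\alpha\varepsilon)^{1/3}k_G^{-4/3}$, the order of the thermal eddy viscosity, and let $k_d=(\varepsilon/\nu^3)^{1/4}=\alpha^{-1/4}k_G$.

**Theorem B.** *Assume (2) and $\alpha\le k_G^4$. There are constants $c,C>0$ such that, for large $\alpha$, every steady state has the following properties.*

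*(i) $|E(k)/(Tk^2)-1|\le Ck_d\log\alpha/k+o(1)$, uniformly for $Ck_d\log\alpha\le k\le(1-\alpha^{-1/2})k_G$.*

*(ii) The enstrophy in $[ck_d,Ck_d]$ lies between $c\varepsilon/\nu$ and $C\varepsilon/\nu$.*

*(iii) $E(k)\ge\alpha^{1/8}Tk^2$ for some $k\in[ck_d\log\alpha,\,Ck_d\log\alpha]$.*

Let $k_{\rm th}$ be the least wavenumber such that $E/(Tk^2)$ stays within $1/2$ of unity on $[k_{\rm th},k_G/2]$. Parts (i) and (iii) give

$$k_G/k_{\rm th}\asymp\alpha^{1/4}/\log\alpha .$$

Throughout, $\lesssim$ and $\asymp$ hide constants independent of $\alpha$, $k_G$ and the steady state.

We begin with some triad algebra. Put $U=E/k^2$ and use $y$ as a variable, so that $p^2=k^2+q^2-2kqy$ and $p\,dp=kq\,|dy|$. By the law of sines, $\sigma=(1-y^2)/p^2$ is symmetric in $k,p,q$, and $xy+z^3=\sigma(kp-zq^2)$. Hence

$$\begin{aligned}\beta_q:=k^2b(k,p,q)&=\tfrac\sigma2\,[k^2p^2+(k^2-q^2)(p^2-q^2)],\\ 2k^2a=\beta_q+\beta_p&=\tfrac\sigma2\,[k^2(p^2+q^2)+(p^2-q^2)^2],\end{aligned} \tag{4}$$

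where $\beta_p$ and $\beta_k$ are defined by permutation. In particular $(1-y^2)/4\le a\le3/2$ and $|b|\lesssim1+q/k$.

Equation (1) becomes

$$(\eta_k+2\gamma_k)U_k=G_k+F/k^2, \tag{5}$$

$$\eta_k=k^2\!\int E(q)\,\Theta(k,q)\,dq,\qquad \Theta=\int\theta b\,dy,$$

$$G_k=k\iint pq\,\theta a\,U_pU_q\,dp\,dq=k^2\!\int E(q)\,dq\int_{p>q}2a\theta\,U_p\,dy .$$

Permuting the legs of the triad gives, for a test function $\varphi$,

$$\int\varphi\,\mathcal T\,dk=\iint_{q<k}E(k)E(q)\int\theta\,[\beta_q(\varphi_p-\varphi_k)+\beta_k(\varphi_p-\varphi_q)]\,dy\,dq\,dk. \tag{6}$$

Thus $\int\mathcal T=0$ and $2\int\gamma E=\varepsilon$.

For $q\le k/2$, Eq. (4) gives $b\ge(1-y^2)/2$ and

$$\frac{\beta_q}{1-y^2}=k^2+O(q^2),\qquad \frac{\beta_k}{1-y^2}=kqy+O(q^2),\qquad \frac{\beta_p}{1-y^2}=-kqy+O(q^2).$$

Consequently

$$\beta_q(\varphi_p-\varphi_k)+\beta_k\varphi_p=(1-y^2)\,kqy\,(\varphi_k-k\varphi_k')+O(q^2\|\varphi\|), \tag{7}$$

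where $\|\varphi\|=\sup_{|p-k|\le q}(|\varphi|+k|\varphi'|+k^2|\varphi''|)$. Since $\mu_p$ increases with $p$, $\theta$ increases with $y$, and

$$0\le\int_{-1}^1\theta\,(1-y^2)\,y\,dy\le\frac1{\mu_{|k-q|}}-\frac1{\mu_{k+q}} . \tag{8}$$

*Although $b$ changes sign, $\Theta\ge0$ always. Moreover $\Theta\gtrsim\theta|_{p=k+q}$ when $q\ge2k$.* To see this, write $b=(1-y^2)(k^3-2k^2qy+q^3y)/(kp^2)$.

For $t=k/q\le1$, the sign of $b$ is that of $n(y)=t^3+(1-2t^2)y$. There are three cases.

- If $t^2\ge1/2$, then $n\ge0$.
- If $t\le1/2$, all $y\in[-1,1]$ are allowed. Pairing $y$ with $-y$ gives the stated lower bound, because $p^{-2}(y)-p^{-2}(-y)\gtrsim ty/q^2$ for $y>0$.
- Otherwise the allowed range is $[-1,y_1]$ with $y_1\ge2^{-1/2}$. Both $n$ and $\theta/p^2$ increase with $y$, and $\int_{-1}^{y_1}(1-y^2)n\,dy\ge\frac1{12}-\frac1{32}>0$. Hence $\Theta\ge0$.

For $t=q/k<1$ we have $b=(1-y^2)(k/p)^2[1-(2t-t^3)y]$, with $2t-t^3<1.09$ and $(1-y^2)(k/p)^2\le1$. Negative values require $y>0.91$ and $t>0.6$, hence $p<0.6k$. They contribute at least $-0.0081$ to $\int b\,dy$. If such $p$ are allowed, so is the range $0.5\le y\le0.7$, where $0.6k\le p\le k$, and this range contributes at least $0.024$. For $p\le k$, $\theta$ varies by at most a factor 2. So again $\Theta\ge0$.

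*Steady states exist and are positive.* In this step only, constants may depend on $\alpha$ and $k_G$. We use the iteration map of Ref. [3],
$$\mathcal ME=(k^2G+F)/(\eta+2\gamma),$$
evaluated on $|E|$. It acts on continuous functions with norm $\sup k^{2\alpha+2}|E|$.

One of $p,q$ is at least $k/2$, and $\theta\le1/\gamma_k$. Therefore
$$0\le\mathcal ME\lesssim k^{2-6\alpha}\Big(\int\gamma|E|\Big)^2+F.$$
On bounded sets of $E$, the functions $G$ and $\eta$ are locally equicontinuous, since their kernels are locally bounded and $S^{1/2}$ is uniformly Hölder. Thus $\mathcal M$ is compact, and it is continuous by dominated convergence.

If $E=t\mathcal ME$ with $0\le t\le1$, then $E\ge0$ and $2\int\gamma E=t\varepsilon-(1-t)\int\eta E\le\varepsilon$. All such $E$ are therefore bounded in norm. Schaefer's theorem [10] states that a continuous compact map of a Banach space with this property has a fixed point. Finally, $U_q>0$ implies $G_k>0$ for all $k<2q$, so every steady state is positive.

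*The dissipative edge is not far from $k_G$.* Let $\Omega^2=S(\infty)$ and define $K$ by $\gamma_K=\Omega$. We claim that $50\le K\le2k_G$ for large $\alpha$.

If $K<50$, then $\Omega\le\mu4^{-\alpha}$. But $\varepsilon\le2\mu\Omega^2+\int_{k_G}^\infty k^2G\lesssim\Omega^2+\Omega^4$, which is impossible.

For the upper bound we need a geometric remark. Let $J$ be an interval of length $h\le(\inf J)/8$, and put $J_j=J+jh$. Then

$$q\in J,\quad p\in J_j,\quad k\in J_{j+1}\quad\Longrightarrow\quad 0\le y\le\tfrac34,\quad a\gtrsim1. \tag{9}$$

Suppose $K>2k_G$. Then $\Omega\ge\mu4^\alpha$, while $\int_{k_G}^\infty k^2E\lesssim k_G^2$. Take $1/\Omega$ as the unit of time. Some $J\subset[1,k_G]$ of length $1/8$ then has $\int_JU\gtrsim k_G^{-5}$. On $[1,2k_G]$ we have $\theta\gtrsim1$ and $\eta+2\gamma\lesssim k_G^2$.

Equations (5) and (9) give $\int_{J_{j+1}}U\ge k_G^{-C}\int_{J_j}U$. At most $16k_G$ steps bring $J_j$ into $[3k_G/2,2k_G]$. In the original units this yields $\varepsilon\gtrsim(3/2)^{2\alpha}k_G^{-Ck_G}$, contradicting (2).

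From now on the units of length and time are $1/K$ and $1/\Omega$, and $\varepsilon$ denotes the rescaled input. The lowest wavenumber is $r=1/K$, and

$$\gamma_k=k^{2\alpha},\qquad S(\infty)=1,\qquad r\le1/50,\qquad \alpha r^2\to\infty .$$

Let $W=\int E$, so that $W\le r^{-2}$. Let $\mathcal A(\kappa)$ be the supremum of the means of $U$ over intervals of length at least $r$ in $[\kappa,\infty)$. In $G_k$, the variable $p$ ranges over an interval of length $\min(2q,k)$ lying above $k/2$. Thus, for $k\ge2r$,

$$G_k\lesssim k^2\mathcal A(k/2)\int\frac{E(q)\,dq}{\mu_{\max(k,q)}},\qquad \eta_k^-\gtrsim\frac{k^2}{\mu_k}\int_r^{k/2}E(q)\,dq. \tag{10}$$

Here and below, the superscripts $-$ and $+$ denote the contributions of $q\le k/2$ and $q>k/2$ to the $q$-integrals following (5). For $k\ge1$ we have $\mu_k\asymp\gamma_k$. With $\mathcal A=\mathcal A(1/2)$, it follows that

$$U_k\lesssim\mathcal A\min\{1,\;k^2(1+W)\gamma_k^{-2}\}\quad(k\ge1),\qquad \int_1^\infty k^4U\lesssim\frac{\mathcal A\log\alpha}{\alpha}. \tag{11}$$

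*The entropy balance forces equipartition.* We make the $H$ theorem of Carnevale, Frisch and Salmon [11] quantitative. Let $\mathcal T^{\rm in}$ contain only the triads with all legs in $[r,1]$, and put $D=\int_r^1\mathcal T^{\rm in}/U\,dk$. Write $\psi=1/U$. Symmetrization and (4) give, with cyclic sums,

$$D=\frac1{12}\iiint\theta\sigma\,kpq\,U_kU_pU_q\Big\{\sum k^2p^2(\psi_k-\psi_p)^2+\Big[\sum(p^2-q^2)\psi_k\Big]^2\Big\}\,dk\,dp\,dq .$$

In each triad, keep only the term of the first sum that compares the largest and the smallest value of $U$. Apart from its wavenumber weight, this term contributes at least
$$(U_{\max}-U_{\min})^2/U_{\max}\ge(\sqrt{U_k}-\sqrt{U_q})^2 .$$

Restrict to $k\in[1/2,1]$ and $y\in[1/2,3/4]$. Then $1/4\le p\le1$, $\theta\gtrsim1$, and every weight is $\gtrsim q^2$. Let $\sqrt\tau$ be the mean of $\sqrt U$ over $[1/2,1]$, so that $\tau\lesssim1$. Jensen's inequality gives

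$$\int_r^1q^4(\sqrt{U_q}-\sqrt\tau)^2\,dq\lesssim D. \tag{12}$$

To bound $D$ from above, divide (1) by $U$ and integrate over $[r,1]$. The forcing has a favorable sign, and so does the gain from triads with $\max(p,q)>1$. Since $|\beta_q|\le2kp$, what remains is

$$D\lesssim\frac1\alpha+\iiint_{k<1,\ \max(p,q)>1}\theta\,k^2p^2q\,U_q\,dk\,dp\,dq .$$

Where $p>1$, use $\theta\le p^{-2\alpha}$ and $|k-p|\le q$. Where $q>1$, use $\theta\le q^{-2\alpha}$ and (11). The result is $D\lesssim(1+W+\mathcal A)/\alpha$.

On the other hand, (11) and (12) imply

$$W\lesssim1+\frac D{r^2}+\frac{\mathcal A\log\alpha}\alpha,\qquad \mathcal A\lesssim1+\frac Dr+\frac{\mathcal A\log\alpha}{\alpha r}.$$

Because $\alpha r^2\to\infty$, these three inequalities close: $D\lesssim1/\alpha$ and $W,\mathcal A\lesssim1$.

By (11), (12) and the Cauchy–Schwarz inequality, $U-\tau\mathbf 1_{[r,1]}\to0$ in $L^1((k^2+k^4)\,dk)$. In particular $\tau(1-r^5)/5\to1$. We also obtain

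$$\begin{gathered}S(k)\lesssim\alpha^{-1}+k^5,\qquad \mathcal A(\kappa)\lesssim1+(\alpha\kappa^4r)^{-1},\\ S(k)\gtrsim k^5\quad\text{for }\max(2r,C\alpha^{-1/5})\le k\le1 .\end{gathered} \tag{13}$$

*The edge fixes the temperature.* Take any sequence of steady states and of points $k\ge\max(3r,\delta)$. Pass to a subsequence along which $r$ converges and $\gamma_k\to g\in[0,\infty]$. If $g=\infty$, then $U_k\to0$ by (11).

Otherwise we may assume $k\to k_*\le1$. Then $\theta$ and $\mathcal A(k/2)$ are bounded. Moreover $\mu_p\to\sqrt\tau\,m(p)$ for $p<1$, with $r$ in place of $\rho$, while $\mu_p\to\infty$ for $p>1$.

The $L^1$ convergence lets us replace $U_q$, and then $U_p$, by $\tau\mathbf 1_{[r,1]}$ in $G_k$ and $\eta_k$. The limiting domain is symmetric in $p$ and $q$, so $b$ may be replaced by $a$. Hence $\eta_k\to\eta_*>0$ and $G_k\to\tau\eta_*$. If $g>0$, then $k_*=1$ and $\eta_*=\sqrt\tau\,H(g/\sqrt\tau)$. Equation (5) now gives, uniformly in $k$,

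$$U_k=\tau\,\frac{H(s)}{H(s)+2s}+o(1),\qquad s=\gamma_k/\sqrt\tau .$$

Since $dk=k\,d\gamma/(2\alpha\gamma)$, the energy balance reads $\alpha\varepsilon=\int k^3U\,d\gamma$. The part $k<1/2$ is $O(\alpha4^{-\alpha})$. For the rest, (11) and the limit just proved allow dominated convergence. We find

$$\alpha\varepsilon=\tau^{3/2}I\,(1+o(1)). \tag{14}$$

In the original units, the left side of (14) is $\alpha\varepsilon K^2/\Omega^3$ and the temperature is $\tau\Omega^2/K^5$. Thus $(K/k_G)^{2\alpha}=\Omega/\mu\asymp(\alpha K^2)^{1/3}$, and so $1<K/k_G=1+O(\log\alpha/\alpha)$. Substitution gives (3) and proves Theorem A.

We turn to Theorem B, keeping the rescaled units. Put $\ell=\alpha^{-1/4}$, so that $\alpha^{-1/2}\le r\le\ell$. Put also $e_k=(\ell/k)^2+k^{1/2}$. Using $q^2E\,dq=dS$ on each octave, (13) gives

$$S(k)^{1/2}\lesssim e_kk^2,\qquad \int_\kappa^{\kappa'}\frac{E\,dq}{\mu_q}\lesssim(\ell/\kappa)^2+\kappa'^{1/2}\quad(\kappa'\le1). \tag{15}$$

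For $k\le1/4$, the modes $q\in[1/2,3/4]$ supply an eddy viscosity, $\eta_k^+\gtrsim k^2$. Together with (10) and (15), this yields

$$U_k\lesssim\mathcal A(k/2)\qquad(2\ell\le k\le1/4). \tag{16}$$

By (13) and Theorem A, there is therefore a constant $M_1$ with $U\le M_1$ for $k\ge\alpha^{-1/8}$.

*Above a multiple of $\ell\log\alpha$, the spectrum is at most of thermal size.* Take a constant $M\ge\max(M_1,4\tau)$ and put $V=(U-M)_+$. Then $V$ vanishes above $\alpha^{-1/8}$, and $Z:=\int k^4V\lesssim1/\alpha$ by (12).

In $G_k$, use $U_p\le M_1$ when $q\ge\alpha^{-1/8}$, and $U_p\le M+V_p$ otherwise. For $q\le k/2$ we have $2a-b=\beta_p/k^2$, so (8) bounds $\int\theta(2a-b)\,dy$ from above by $Cq^2/(k^2\mu_k)$. Wherever $V_k>0$ and $k\ge\Lambda\ell$, Eqs. (5) and (15) give

$$\eta_k^-V_k+ck^2(M+V_k)\le G_k[V]+Ck^2\,[M_1+M(\Lambda^{-2}+\alpha^{-1/16})].$$

Here $G_k[V]$ is the last expression for $G_k$ with $V_p$ in place of $U_p$. For large constants $M$ and $\Lambda$ we conclude that

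$$ck^2V_k+\eta_k^-V_k\le G_k[V]\qquad\text{for all }k\ge\Lambda\ell .$$

Multiply by $k^2\varphi_k$, where $\varphi\ge0$ vanishes below $\Lambda\ell$, and integrate. Exchanging $k$ and $p$ in the gain term gives

$$\int k^4V\varphi\lesssim\int k^2V_k\,dk\int_{q<k}E(q)\,dq\int\theta\,[(\beta_q+\beta_k)\varphi_p-\mathbf 1_{q\le k/2}\,\beta_q\varphi_k]\,dy. \tag{17}$$

For $R\ge\Lambda\ell$ and $n=\lfloor\frac1{16}\log\alpha\rfloor$, choose

$$w(k)=\Big(1+\frac k{nR}\Big)^n,\qquad \varphi=\frac kR\,\chi\Big(\frac kR\Big)\,w,\qquad \omega=\Big(1+\frac kR\Big)w,\qquad N=\int k^4V\omega .$$

Here $\chi$ is smooth and nondecreasing, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Note that $\omega\lesssim1+\varphi$, and that only $k\ge R/2$ contributes to (17).

Because $\varphi/k$ is nondecreasing, (8) shows that the first-order term of (7) contributes a nonpositive amount. For $k/2<q<k$ we simply use $\beta_q+\beta_k\lesssim q^2$. We also have $w'/w=(R+k/n)^{-1}$ and $w(k+q)/w(k)\le\min(w(q),2^n)$. Hence $N\lesssim Z+N\sup_kB(k)$, where the supremum is over $k\le\alpha^{-1/8}$ and

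$$B(k)=\frac1{(R+k/n)^2}\int_r^k\frac{q^2E(q)}{\mu_q}\min(w(q),2^n)\,dq .$$

Split $q^2E=q^4\min(U,M)+q^4V$. For each part, $\mu_q$ is at least $\lambda$ times the square root of the integral of that part up to $q$.

- The first part contributes $\lesssim n^22^nk^{1/2}=o(1)$.
- In the second part, $w$ increases while $1/\mu_q$ decreases. Chebyshev's integral inequality for the measure $q^4V\,dq$ bounds it by $CN/(R^2\sqrt Z)$.

If $Z>0$, the ratio $\xi=N/Z$ therefore obeys

$$\xi\le C+o(1)\,\xi+C(\ell/R)^2\xi^2 .$$

This ratio is continuous in $R$ and tends to 1 as $R\to\infty$. After enlarging $\Lambda$, it cannot cross $4C$ on $R\ge\Lambda\ell$. Thus $N\lesssim Z$ at $R=\Lambda\ell$, and this is trivially true if $Z=0$.

Two facts follow. First, $S(\Lambda'\ell)\ge Z/2$ for some constant $\Lambda'\ge2$. Second, let $k_1=C_1\ell\log\alpha$ with $C_1$ large. Then $w\ge\alpha^{1/2}$ above $k_1/2$, so that
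$$\mathcal A(k_1/2)\lesssim1+\frac{N}{\ell^4\alpha^{1/2}r}\lesssim1 .$$
By (16),

$$U_k\lesssim1\qquad(k\ge k_1). \tag{18}$$

*The excess enstrophy $Z$ is of exact order $1/\alpha$.* For $X\ge\max(k_1,2q)$, Eq. (18) gives

$$\int_X^\infty E(k)\Big[\frac{q^2}{\mu_k}+kq\Big(\frac1{\mu_{k-q}}-\frac1{\mu_{k+q}}\Big)\Big]dk\lesssim q^2\Big[\frac{X^3}{\mu_{X/2}}+\int_{X/2}^\infty\frac{j^2\,dj}{\mu_j}\Big]. \tag{19}$$

To obtain this, write the difference as $\int_{k-q}^{k+q}d(-1/\mu_j)$, exchange the integrals and integrate by parts.

Let $\kappa=\alpha^{-0.22}$. In (6) take a smooth nondecreasing step $\varphi$, of scale $\kappa$, equal to 0 below $\kappa$ and to 1 above $2\kappa$. The left side of (6) is $\varepsilon(1-o(1))$. The integrand is nonpositive for $q\ge2\kappa$ and vanishes for $k<\kappa/2$.

On the remaining region with $k\ge2q$, apply (7) to $\varphi-\varphi_q$, followed by (8) and (19). For $k<2q$, use $|\beta_q|+|\beta_k|\lesssim q^2$. Now $\mu_j\ge\mu_q$ for $j\ge q$, and $\mu_j\gtrsim j^{5/2}$ for $C\alpha^{-1/5}\le j\le1$. We obtain

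$$\varepsilon\lesssim\int_r^{2\kappa}q^2E\,\Big(1+\frac{\alpha^{-3/5}}{\mu_q}\Big)dq\lesssim S(2\kappa)+\alpha^{-3/5}S(2\kappa)^{1/2}.$$

The last term is $O(\alpha^{-11/10})$, whereas $\varepsilon\asymp1/\alpha$ by (14). Also $S(2\kappa)\le Z+O(\alpha^{-11/10})$. Hence $Z\asymp1/\alpha$, and

$$S(k)\asymp\alpha^{-1}+k^5\qquad(\Lambda'\ell\le k\le1). \tag{20}$$

*Equipartition holds down to the scale $k_1$.* Put $v=U-\tau$ and $k_+=1-\alpha^{-1/2}$. On $[k_1,k_+]$ the rate $\gamma$ is negligible, and (18) and (20) give $d\mu_k/dk\lesssim\mu_k/k$. We first show that

$$G_k^+-\tau\eta_k^+=O(e_k+o(1))\,k^2\qquad(2k_1\le k\le1/4). \tag{21}$$

Triads with $\min(p,q)<2k$ contribute $O(e_kk^2)$, by (15). Those with $\max(p,q)>k_+$ contribute $O(k\alpha^{-1/2})=o(k^2)$. The remaining domain is symmetric in $p$ and $q$, so it contributes

$$k\iint pq\,\theta\,[a(U_pU_q-\tau^2)-\tau b\,v_q]\,dp\,dq .$$

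Here $b=(q/k)y(1-y^2)+O(1)$. By (8) and the bound on $d\mu_k/dk$, the restricted integral $\int\theta b\,dy$ is $O(1/\mu_q)$. The exception is $q>k_+-k$, where it is $O(1/k)$. The contribution is therefore

$$\lesssim k^2\Big[\int_{2k}^{k_+}|v_q|\,q^{-1/2}\,dq+\sup_{[1/2,\,k_+]}|v|\Big].$$

This is $o(k^2)$, because $v$ is bounded and tends to zero uniformly on each $[\delta,k_+]$ by Theorem A. This proves (21).

Define
$$\mathcal Lf(k)=k^2\int_r^{k/2}E(q)\int\theta\,(2af_p-bf_k)\,dy\,dq .$$
The expansions preceding (7) and the bound on $d\mu_k/dk$ give $|\mathcal Lf|\lesssim e_kk^2f$ for $f=1$ and for $f=1/k$. Equations (5) and (21) become

$$\eta_k^+v_k=\mathcal Lv+O(e_k+o(1))\,k^2 .$$

Fix $\delta>0$ and let $f=\delta+Ck_1/k$. Choose a constant $\kappa_0$ so small that $e_k\ll\delta$ on $[2k_1,\kappa_0]$ for large $\alpha$. Then $|v|\le f$ on $[k_1,2k_1]$ and on $[\kappa_0,2\kappa_0]$.

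Suppose that $\pm v-f$ had a positive maximum in between. Since $a\ge0$, at that point $\mathcal L(\pm v-f)\le(\pm v-f)\,\mathcal L1$. Using $\eta^+\gtrsim k^2$, we would get $\pm v\lesssim e_k+o(1)$, hence $\pm v<\delta$, a contradiction. So $|v|\le f$, and part (i) follows.

*A definite part of the excess enstrophy lies at wavenumbers of order $\ell$.* We test the equation with $\zeta^2/U$, a device borrowed from Moser's proof of the Harnack inequality [12].

Let $\zeta\ge0$ be smooth, with compact support above $\max(4q_0,r)$. Let $\eta^>$ and $G^>$ denote the contributions of $q>q_0$. Multiply (5) by $k^2\zeta^2/U$ and integrate. For $q\le q_0$, the measure $k^2\,dk\,dy$ is symmetric under $k\leftrightarrow p$. Symmetrizing and using the arithmetic–geometric mean inequality, we obtain

$$\begin{aligned}\int k^2\zeta^2(\eta^>+2\gamma)\,dk&\ge\int k^2\zeta^2\,\frac{G^>}U\,dk+Q,\\ Q&=\int_r^{q_0}E(q)\,dq\iint\theta\Big\{\big(\sqrt{\beta_q^2+\Delta}-\beta_q\big)\zeta_k\zeta_p-\frac{\beta_q}2(\zeta_k-\zeta_p)^2\Big\}k^2\,dk\,dy .\end{aligned} \tag{22}$$

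Here, by (4),

$$\Delta=\beta_k\beta_p+\beta_p\beta_q+\beta_q\beta_k=\frac{\sigma^2}4\Big[k^2p^2q^2(k^2+p^2+q^2)+\sum k^2p^2(k^2-p^2)^2\Big]\ge0 .$$

To bound the left side of (22), apply (19) with the roles of $k$ and $q$ exchanged, together with (20). This gives

$$\eta_k^>\lesssim k^2\Big[1+\int_{q_0}^{k_1}\Big(1+\frac qk\Big)\frac{E\,dq}{\mu_q}\Big]\qquad(q_0\le k\le k_1/2). \tag{23}$$

The sharp constant in Hardy's inequality is $\inf\int k^4\zeta'^2/\int k^2\zeta^2=9/4<6$. We may therefore fix $\zeta_0\ge0$ in $C_c^\infty(1,\infty)$ with $\int k^2(6\zeta_0^2-k^2\zeta_0'^2)\,dk>0$.

Put $\zeta(k)=\zeta_0(k/\kappa)$, with $\kappa=\delta\ell$ and $q_0=\delta_1\kappa$ for small constants $\delta$ and $\delta_1$. The braces in (22) equal

$$\tfrac12(1-y^2)\,q^2\,[(1+y^2)\zeta^2-y^2k^2\zeta'^2]+O(q^3/\kappa).$$

The $y$-integral of the main term is $\frac2{15}q^2(6\zeta^2-k^2\zeta'^2)$. Its positivity after integration in $k$ expresses the amplification of small eddies by a large-scale strain, much as in Kazantsev's dynamo [13].

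Suppose that $S(\Lambda'\ell)-S(q_0)\le\delta/\alpha$. Then $S(q_0)\asymp1/\alpha$ by (20). For each $q\le q_0$, $\theta$ is of order $\alpha^{1/2}$ and is constant up to a factor $1+O(\delta)$ on the support of the integrand. Hence $Q\gtrsim\alpha^{-1/2}\kappa^3$, once $\delta_1$ and $\delta$ are small.

But (23) bounds the left side of (22) by $C\delta\delta_1^{-2}\alpha^{-1/2}\kappa^3$. This is a contradiction for $\delta\ll\delta_1^2$. Therefore $\int_{c\ell}^{\Lambda'\ell}k^2E\asymp1/\alpha$ for some $c>0$, which is part (ii).

*The excess cannot decay faster than exponentially.* By part (ii), some interval $J\subset[\max(r,c\ell),\Lambda'\ell]$ of length $h=c\ell/8$ has mean $\langle U\rangle_J\gtrsim\alpha^{1/4}$. Put $J_j=J+jh$ and consider indices with $J_{j+2}$ below $k_1/2$.

Apply (22) with $q_0=c\ell/4$. Take $\zeta=1$ on $J_{j+1}$, supported in $J_j\cup J_{j+1}\cup J_{j+2}$, with $|\zeta'|\lesssim1/h$. By (23), the left side of (22) is $\lesssim k^4h$. Dropping the positive part of the braces gives
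$$Q\ge-C\alpha^{-1/2}k^4/h\ge-C'k^4h .$$

For $k\in J_{j+1}$, keep only $q\in J$ and $p\in J_j$ in $G^>$. By (9), and since $\theta\gtrsim\alpha^{1/2}$, we get $G_k^>\gtrsim k^2\langle U\rangle_{J_j}$. Consequently

$$\langle U\rangle_{J_j}\,\langle1/U\rangle_{J_{j+1}}\lesssim1,\qquad\text{so that}\qquad\langle U\rangle_{J_{j+1}}\gtrsim\langle U\rangle_{J_j}.$$

After $\lfloor c'\log\alpha\rfloor$ steps, with $c'$ small, the mean of $U$ still exceeds $\alpha^{1/7}$. The interval then lies at wavenumbers of order $\ell\log\alpha$. This gives part (iii) and completes the proof of Theorem B.

We close with what these results say about the bottleneck. In a steady state, the input must leave through a shell of relative thickness $1/\alpha$. The modes below that shell heat up until it can carry the load. Their departure from equilibrium, measured by (12), is then $O(1/\alpha)$, which gives "incomplete thermalization" a quantitative meaning. The resulting temperature does not depend on $\mu$ at leading order, and it contains no logarithm.

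The exponent $2/3$ is the one needed to reconcile the $\alpha^{1/4}$ prediction of Ref. [3] with the dissipative estimate of Refs. [2,8]. The additions here are the proof for every steady state, the constant $I$, the edge profile, and the logarithm in the width. That logarithm arises because the spectrum at $k_d$ exceeds its thermal value by a factor $\alpha^{1/4}$ and loses this excess only exponentially.

The theorems concern the closure, not the Navier–Stokes equations, and they assert neither uniqueness nor stability. The condition $\alpha\gg k_G^2$ keeps the energy of the large eddies below the thermal energy. The computations of Ref. [3], with $k_G=10^5$ and $\alpha\le729$, lie outside this regime. Extending the results to that case would require control of a long inertial range, which is not attempted here.
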